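\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{nicefrac}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\MMF}{{\texttt{MMF}}}
\newcommand{\outd}{\deg^{+}}
\newcommand{\ind}{\deg^{-}}

\title{Maximum Matching sans Maximal Matching: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most few-pass semi-streaming algorithms for maximum matching spend their first pass on a maximal matching. Feldman and Szarf showed that one can beat $\nicefrac{1}{2}$-approximation in general graphs without doing so, and obtained the ratio $\nicefrac{7}{13}$ in two passes and $\nicefrac{5}{9}$ in three. We give a short proof of their theorem using a different algorithm. Its first pass greedily stores a directed graph of bounded in-degree and out-degree, and its second pass stores an edge whenever this enlarges the maximum matching of the stored graph. The analysis consists of three elementary lemmata, relies on no outside result, and gives the ratio $\nicefrac{5}{9}$ already in two passes. An appendix, which the main proof does not need, shows that with other degree bounds the same algorithm attains $2 - \sqrt{2} - \eps$, matching the best known two-pass guarantee.
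\end{abstract}

\section{Introduction} \label{sec:introduction}

The maximum matching problem asks for a largest set of vertex disjoint edges in a graph. In the semi-streaming model of Feigenbaum et al.~\cite{FKMSZ}, the edges of an $n$-vertex graph arrive in an arbitrary order, and the algorithm has only $O(n \operatorname{polylog} n)$ bits of memory. One pass suffices for greedily building a maximal matching, which is a $\nicefrac{1}{2}$-approximation. Assadi, Jiang and Xiang~\cite{AJX} recently proved that no better constant is possible in one pass.

Two passes do allow a better ratio, as was first shown by Konrad, Magniez and Mathieu~\cite{KMM}. Table~\ref{tbl:results} lists the results for general graphs. The usual plan is to compute a maximal matching in the first pass and to look for short augmenting paths for it. Feldman and Szarf~\cite{FS} call algorithms that depart from this plan \emph{non-maximal-matching-first} (non-{\MMF}). Their main theorem states that some non-{\MMF} two-pass semi-streaming algorithm is a $\nicefrac{7}{13}$-approximation in general graphs. With a third pass they improve the ratio to $\nicefrac{5}{9}$.

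\begin{table}[ht]
\caption{Approximation ratios of two-pass semi-streaming algorithms for general graphs.} \label{tbl:results}
\begin{center}
\begin{tabular}{l|l|c}
\textbf{Source} & \textbf{Ratio} & \textbf{Non-{\MMF}}\\
\hline
Konrad, Magniez and Mathieu~\cite{KMM} & $\nicefrac{1}{2} + \nicefrac{1}{140} \approx 0.507$ & no\\
Kale and Tirodkar~\cite{KT} & $\nicefrac{1}{2} + \nicefrac{1}{32} \approx 0.531$ & no\\
Feldman and Szarf~\cite{FS} & $\nicefrac{7}{13} \approx 0.538$ & yes\\
Azarmehr, Behnezhad and Roghani~\cite{ABR} & $2 - \sqrt{2} - \eps \approx 0.585$ & no\\
\hline
Theorem~\ref{thm:main} & $\nicefrac{5}{9} \approx 0.555$ & yes\\
Theorem~\ref{thm:refined} & $2 - \sqrt{2} - \eps \approx 0.585$ & yes
\end{tabular}
\end{center}
\end{table}

The algorithm of~\cite{FS} grows components that are edges, paths of length two or triangles, and then extends them in two competing ways. Its analysis uses a charging scheme, nine counts of component types and edge types, and case analyses over the shapes of the components. The algorithm of Azarmehr et al.~\cite{ABR} has a better ratio and a shorter analysis, but it begins with a maximal matching. That analysis constructs a fractional matching, bounds its value by a potential argument, verifies blossom inequalities, and rounds it using Edmonds' description of the matching polytope.

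Our proof needs none of these tools. We collect candidate edges for augmentation \emph{before} there is any matching to augment, and let the second pass fit a matching to them. Specifically, the second pass ensures that no single input edge can enlarge a maximum matching $N$ of the stored graph. The analysis then follows one quantity: the number of matched vertices that have at least two unmatched neighbors in the stored graph.
\begin{itemize}
\item If there are many such vertices, then the input graph has a small vertex cover, because their partners in $N$ form an independent set together with the unmatched vertices. Asking for two neighbors rather than one is all that is needed to handle odd cycles.
\item If there are few such vertices, then the first pass stored few edges at unmatched vertices. Since this pass is greedy, few edges of an optimal matching touch unmatched vertices.
\end{itemize}
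Section~\ref{sec:two_passes} turns each of these statements into an inequality. Combining the two gives the following theorem, which contains both non-{\MMF} results of~\cite{FS}.

\begin{restatable}{theorem}{ThmMain} \label{thm:main}
Maximum matching in general graphs has a deterministic non-{\MMF} two-pass semi-streaming algorithm that stores $O(n)$ edges and has approximation ratio $\nicefrac{5}{9} > \nicefrac{7}{13}$.
\end{restatable}

A longer version of the argument, given in Appendix~\ref{app:refined}, recovers the ratio of~\cite{ABR}.

\begin{restatable}{theorem}{ThmRefined} \label{thm:refined}
For every constant $\eps \in (0, 1)$, maximum matching in general graphs has a deterministic non-{\MMF} two-pass semi-streaming algorithm that stores $O(n/\eps)$ edges and has approximation ratio $2 - \sqrt{2} - \eps$.
\end{restatable}

Theorem~\ref{thm:refined} also exceeds the ratio $\nicefrac{1}{2} + \nicefrac{1}{14.4}$ of the three-pass {\MMF} algorithm of~\cite{FS} for general graphs. We do not address their three-pass result for triangle-free graphs. We also note that our second pass performs a matching computation for every edge. This takes polynomial time and is allowed by the model, but it is slower than the local tests used in~\cite{ABR,FS}.

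\subsection{Related Work} \label{ssc:related_work}

Several of our ingredients come from earlier work. The closest precedent for our first pass is the deterministic bipartite algorithm of Konrad et al.~\cite{KMM}, which greedily collects a subgraph with unequal degree bounds on the two sides, in parallel with a maximal matching. Greedy subgraphs of this kind appear in the second pass of~\cite{ABR,BKSW,KT}. The count of saturated vertices in Lemma~\ref{lem:count} is the standard one for such subgraphs (see~\cite{BKSW}), and the ratio $1 + \sqrt{2}$ between the degree bounds in Appendix~\ref{app:refined} is the one used in~\cite{ABR,BKSW}. Storing many distinct edges per vertex in order to overcome triangles is an idea found in~\cite{ABR}. From~\cite{FS} we take the idea that the first pass should prepare a structure that can be augmented by single edges. To the best of our knowledge, our second pass and the analysis based on it have not been used for this problem before.

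For bipartite graphs, the two-pass ratio $2 - \sqrt{2}$ is due to Konrad~\cite{Konrad}, and Bhattacharya et al.~\cite{BKSW} obtained it deterministically up to an arbitrarily small loss. Konrad and Naidu~\cite{KN} ruled out two-pass ratios better than $\nicefrac{8}{9}$. With more passes one can get $(1 - \eps)$-approximation~\cite{McGregor}, and $O(\eps^{-2})$ passes are now known to suffice in general graphs~\cite{Chen,Terao}.

\section{Preliminaries} \label{sec:preliminaries}

The input is a simple graph $G = (V, E)$ on $n$ known vertices, and $M^*$ is a fixed maximum matching of $G$. Each pass presents the edges of $E$ in an arbitrary order. As in~\cite{FS}, the model limits only the memory and the number of passes.

We identify a subgraph $H$ with its edge set. We write $\mu(H)$ for the size of a maximum matching in $H$, and $H + e$ for $H \cup \{e\}$. Adding one edge increases $\mu$ by at most $1$. For a matching $N$, the set of matched vertices is $V(N)$. An \emph{augmenting path} for $N$ connects two distinct unmatched vertices and alternates between edges outside and inside $N$; exchanging the two kinds of edges along it gives a larger matching.

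Each edge $uv$ has two orientations, the \emph{arcs} $(u, v)$ and $(v, u)$. The arc $(u, v)$ leaves $u$ and enters $v$. The numbers of arcs of a set $D$ that leave and enter $v$ are denoted by $\outd_D(v)$ and $\ind_D(v)$, respectively.

\section{Two-Pass Non-{\MMF} Algorithm} \label{sec:two_passes}

This section is devoted to the proof of our main theorem.
\ThmMain*

We use Algorithm~\ref{alg:main} with $k = 20$ and $K = 60$. Its first pass greedily keeps arcs, subject to at most $k$ arcs leaving and at most $K$ arcs entering every vertex. Its second pass forgets the directions, and keeps every edge that enlarges the maximum matching of what is currently stored.\footnote{The first pass does not compute a maximal matching even implicitly. Suppose that the stream presents a complete bipartite graph with sides of sizes $k$ and $K$, followed by a clique on the larger side. The first pass stores only the bipartite graph. Every matching of stored edges therefore misses at least $K - k \geq 2$ vertices of the clique, and is not maximal in $G$.}

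\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Maximum Matching via Greedy Arcs} $(k, K)$} \label{alg:main}
\tcp{First Pass}
$D \gets \varnothing$.\;
\For{each edge of the stream, and each of its two orientations $(u, v)$}
{
	\lIf{$\outd_D(u) < k$ and $\ind_D(v) < K$}{add $(u, v)$ to $D$.}
}
\BlankLine
\tcp{Second Pass}
$H \gets \{uv \mid (u, v) \in D\}$.\;
\For{each edge $e$ of the stream}
{
	\lIf{$\mu(H + e) > \mu(H)$}{add $e$ to $H$.}
}
\BlankLine
\Return{a maximum matching of $H$}.
\end{algorithm}

\begin{observation} \label{obs:space}
Algorithm~\ref{alg:main} stores $O(kn)$ edges.
\end{observation}
\begin{proof}
The first pass stores at most $k$ arcs leaving each vertex. Every edge added in the second pass increases $\mu(H)$, which can happen at most $n/2$ times.
\end{proof}

Maximum matchings can be computed in linear space~\cite{Edmonds}, so Algorithm~\ref{alg:main} is a semi-streaming algorithm. From now on, $D$ and $H$ denote the final values of these sets. Our first lemma says that an edge rejected by the second pass never becomes useful later.

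\begin{lemma} \label{lem:closed}
$\mu(H + e) = \mu(H)$ for every edge $e \in E$.
\end{lemma}
\begin{proof}
We may assume that $e \notin H$. Let $H_0$ be the stored graph when the second pass rejected $e$, and let $j$ be the number of edges added afterwards. Each of these edges increased the maximum matching size by $1$, and hence
\[
	\mu(H + e) \leq \mu(H_0 + e) + j = \mu(H_0) + j = \mu(H)
	\enspace. \qedhere
\]
\end{proof}

All maximum matchings of $H$ have the same size, so we may analyze whichever one we like. Let $N$ be one that has as many edges in common with $M^*$ as possible. For $v \in V(N)$, let $v'$ be the partner of $v$ in $N$, and for $U \subseteq V(N)$, let $U' = \{v' \mid v \in U\}$. We define
\[
	X = V \setminus V(N)
	\qquad\text{and}\qquad
	S = \{v \in V(N) \mid \text{$H$ joins $v$ to at least two vertices of $X$}\}
	\enspace.
\]
The next lemma bounds $|M^*|$ well when $S$ is large.

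\begin{lemma} \label{lem:cover}
The set $X \cup S'$ is independent in $G$. Consequently, $|M^*| \leq 2|N| - |S|$.
\end{lemma}
\begin{proof}
No edge of $N$ has both end-points in $S$, since distinct neighbors of these end-points in $X$ would complete an augmenting path for $N$ in $H$. Thus, $S$ and $S'$ are disjoint.

Suppose that some edge $yz \in E$ has both end-points in $X \cup S'$. We find an augmenting path for $N$ in $H + yz$, which contradicts Lemma~\ref{lem:closed}. If $y, z \in X$, the path is $y, z$. If $y \in S'$ and $z \in X$, it is $x_1, y', y, z$. If $y, z \in S'$, it is $x_1, y', y, z, z', x_2$. Here $x_1$ and $x_2$ are vertices of $X$ adjacent in $H$ to $y'$ and $z'$, respectively. Since every vertex of $S$ has two such neighbors, we can choose them so that the two ends of the path are distinct.

It follows that every edge of $M^*$ contains one of the $2|N| - |S|$ vertices of $V(N) \setminus S'$.
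\end{proof}

When $S$ is small, we use the first pass instead.

\begin{lemma} \label{lem:count}
$|M^*| \leq \tfrac{7}{5}|N| + 2|S|$.
\end{lemma}
\begin{proof}
Let $a$ be the number of arcs of $D$ that leave vertices of $X$. Since $X$ is independent, all of them enter $V(N)$. At most $60$ of them enter each vertex of $S$, and at most one enters each other vertex of $V(N)$. In addition, at most $20$ arcs leave each vertex of $V(N)$. Therefore,
\[
	a \leq 60|S| + 2|N|
	\qquad\text{and}\qquad
	|D| \leq a + 40|N|
	\enspace.
\]

Consider an edge $xu \in M^*$ with $x \in X$, so that $u \in V(N)$. This edge is not in $H$, because otherwise replacing $uu'$ with $xu$ in $N$ would give a maximum matching of $H$ with more edges of $M^*$. Hence, the first pass rejected the arc $(x, u)$, which means that $\outd_D(x) = 20$ or $\ind_D(u) = 60$. At most $a/20$ vertices of $X$ have out-degree $20$, and at most $|D|/60$ vertices have in-degree $60$. As $M^*$ is a matching, the number of vertices of $X$ that it covers is at most
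\[
	\frac{a}{20} + \frac{|D|}{60}
	\leq
	\frac{a}{15} + \frac{2}{3}|N|
	\leq
	4|S| + \frac{4}{5}|N|
	\enspace.
\]
There are only $2|N|$ vertices outside $X$, and so $2|M^*| \leq 4|S| + \tfrac{14}{5}|N|$.
\end{proof}

The following corollary and Observation~\ref{obs:space} complete the proof of Theorem~\ref{thm:main}.

\begin{corollary}
$|N| \geq \tfrac{5}{9}|M^*|$.
\end{corollary}
\begin{proof}
Adding twice the inequality of Lemma~\ref{lem:cover} to that of Lemma~\ref{lem:count} gives $3|M^*| \leq \tfrac{27}{5}|N|$.
\end{proof}

\appendix

\section{Refined Analysis of the Two-Pass Algorithm} \label{app:refined}

Here we prove the second theorem stated in Section~\ref{sec:introduction}.
\ThmRefined*

We run Algorithm~\ref{alg:main} with $k = \lceil 1/\eps \rceil$ and $K = \lceil (1 + \sqrt{2})k \rceil$, and write $\lambda = K/k$. Observation~\ref{obs:space} and Lemma~\ref{lem:closed} hold for all degree bounds. Let $N$ be a maximum matching of $H$, with $X$ and the partner notation as before.

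The improvement comes from iterating the definition of $S$, much as one grows an alternating forest in Edmonds' algorithm~\cite{Edmonds}. Start with $I = X$, $S = \varnothing$ and $R = V(N)$. As long as $H$ joins some vertex $v \in R$ to at least two vertices of $I$, move $v$ from $R$ to $S$, and move $v'$ from $R$ to $I$. At the end, $I$, $S$ and $R$ partition $V$, and $H$ joins each vertex of $R$ to at most one vertex of $I$. The edges of $N$ inside $R$ form a perfect matching $N_R$ of $R$, and $|N| = |S| + |R|/2$.

\begin{lemma} \label{lem:two_vertices}
Let $e \in E$, and let $Z \subseteq I$ have at most two vertices. Every matching of $H + e$ whose vertices lie in $R \cup Z$ has at most $|R|/2$ edges.
\end{lemma}
\begin{proof}
We show by induction on the above process that, for every $Z \subseteq I$ with $|Z| \leq 2$, the graph $H$ has a matching of all of $S$ into $I \setminus Z$. This is trivial when $S$ is empty. Suppose that $v$ and $v'$ have just been moved. If $v' \notin Z$, add $vv'$ to the matching that the induction hypothesis gives for $Z$. If $v' \in Z$, then at least one of the two neighbors of $v$ in the previous set $I$, say $x$, is not in $Z$. In this case, add $vx$ to the matching that the induction hypothesis gives for $(Z \setminus \{v'\}) \cup \{x\}$.

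Thus, every matching as in the lemma can be extended by $|S|$ edges of $H$. The lemma follows since $\mu(H + e) = |S| + |R|/2$ by Lemma~\ref{lem:closed}.
\end{proof}

In particular, $I$ is independent in $G$, since an edge inside $I$ could be added to $N_R$. Let $T$ be the set of vertices $u \in R$ that are joined to a vertex of $I$ by an edge of $M^* \cap H$, and denote this vertex of $I$ by $u^*$. The next two lemmata take the places of Lemmata~\ref{lem:cover} and~\ref{lem:count}.

\begin{lemma} \label{lem:cover_refined}
$|M^*| \leq |S| + |R| - |T|$.
\end{lemma}
\begin{proof}
If an edge $uw \in N_R$ had both end-points in $T$, then replacing it with $uu^*$ and $ww^*$ would contradict Lemma~\ref{lem:two_vertices}. Thus, $T$ and $T'$ are disjoint.

Suppose that an edge $yz \in M^*$ has both end-points in $I \cup T'$. Add $yz$ to $N_R$, and for each end-point of $yz$ of the form $u'$ with $u \in T$, replace $uu'$ with $uu^*$. The added edges are distinct edges of $M^*$, so they are vertex disjoint. We get a matching of $H + yz$ with $|R|/2 + 1$ edges, whose vertices lie in $R$ except for two vertices of $I$. This again contradicts Lemma~\ref{lem:two_vertices}. Hence, every edge of $M^*$ contains a vertex of $S \cup (R \setminus T')$.
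\end{proof}

\begin{lemma} \label{lem:count_refined}
$2|M^*| \leq (2 + \lambda + 1/\lambda)|S| + (1 + 1/\lambda + 2/k)|R| + |T|$.
\end{lemma}
\begin{proof}
No arc of $D$ lies inside $I$, and each vertex of $R$ is entered by at most one arc from $I$. Therefore, at most $K|S| + |R|$ arcs leave vertices of $I$, and at most $|R| + k(|S| + |R|)$ arcs enter vertices of $R$.

Consider the edges $xu \in M^*$ with $x \in I$. At most $|S| + |T|$ of them have $u \in S \cup T$. Each of the others has $u \in R \setminus T$, and so is not in $H$, which means that $\outd_D(x) = k$ or $\ind_D(u) = K$. The number of vertices of $I$ covered by $M^*$ is thus at most
\[
	|S| + |T| + \frac{K|S| + |R|}{k} + \frac{|R| + k(|S| + |R|)}{K}
	\enspace.
\]
The lemma follows by adding the $|S| + |R|$ vertices outside $I$ and using $1/K \leq 1/k$.
\end{proof}

Together with Observation~\ref{obs:space}, the following corollary proves Theorem~\ref{thm:refined}.

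\begin{corollary}
$|N| \geq (2 - \sqrt{2} - \eps)|M^*|$.
\end{corollary}
\begin{proof}
We have $\lambda \leq 1 + \sqrt{2} + 1/k$ and $1/\lambda \leq \sqrt{2} - 1$. Adding twice the inequality of Lemma~\ref{lem:cover_refined} to that of Lemma~\ref{lem:count_refined}, and dropping the term $-|T|$, gives
\begin{align*}
	4|M^*|
	&\leq (4 + \lambda + 1/\lambda)|S| + (3 + 1/\lambda + 2/k)|R|\\
	&\leq (4 + 2\sqrt{2} + 4/k)(|S| + |R|/2)
	\leq 4(c + \eps)|N|
	\enspace,
\end{align*}
where $c = 1 + 1/\sqrt{2}$. Since $c \geq 1$, we have $1/(c + \eps) \geq 1/c - \eps = 2 - \sqrt{2} - \eps$.
\end{proof}

\end{document}
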